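\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{A short proof of the jump formula for the $n$-th eigenvalue of high dimensional Sturm-Liouville problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Liu, Wu and Zhu determined where and how the $n$-th eigenvalue of a
$d$-dimensional Sturm-Liouville problem jumps when the boundary condition
varies. We give a short proof of their theorem in full generality. Treating
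part of the boundary flux as an independent unknown produces a bounded
Hermitian form on a fixed Hilbert space, which has no singularity at the
singular boundary conditions. The signs of its min-max values show that the
eigenvalues are continuous on a whole coordinate chart once their indices are
shifted by the number of positive eigenvalues of a Hermitian matrix. The jump
formula, the continuity on layers and the singular set are read off from this
one statement.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the $d$-dimensional Sturm-Liouville equation
\begin{equation}\label{eq}
\ell y:=-(Py')'+Qy=\lambda Wy\quad\text{on }[a,b].
\end{equation}
Any $d\ge1$ is allowed, and the coefficients are as follows.

\medskip
\noindent{\bf Hypothesis 1.} The functions
$P,Q,W\in L^\infty([a,b],\R^{d\times d})$ take symmetric values, and there is
$\delta>0$, depending on them, with $P\ge\delta I$ and $W\ge\delta I$ a.e.

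\medskip
\noindent
In terms of the vectors
\[
\rho(y)=\begin{pmatrix}-y(a)\\ y(b)\end{pmatrix},\qquad
\eta(y)=\begin{pmatrix}(Py')(a)\\ (Py')(b)\end{pmatrix},
\]
a self-adjoint boundary condition reads
\begin{equation}\label{bc}
A\rho(y)+B\eta(y)=0,
\end{equation}
where $A,B\in\C^{2d\times2d}$, $\operatorname{rank}(A\,|\,B)=2d$ and
$AB^*=BA^*$. By classical theory (see \cite{Weidmann}), the eigenvalues of
\eqref{eq}--\eqref{bc} form a real sequence
$\lambda_1\le\lambda_2\le\cdots$ tending to $+\infty$. Each one is repeated
according to its analytic multiplicity, whose definition is recalled in
Section \ref{sec:mult}. As in \cite{HLWZ2}, we put
\[
\lambda_n=-\infty\quad\text{for }n\le0.
\]

The function $\lambda_n$ is not continuous in the boundary condition. Rellich
\cite{Rellich} observed this for
\begin{equation}\label{rellich}
-y''=\lambda y\quad\text{on }[0,1],\qquad y(0)=0,\quad y(1)=\kappa y'(1),
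\end{equation}
where $\lambda_n(\kappa)$ tends to $\lambda_n(0)$ as $\kappa\to0^-$, but to
$\lambda_{n-1}(0)$ as $\kappa\to0^+$. For $d=1$, Everitt, M\"oller and Zettl
\cite{EMZ} described the jumps among separated boundary conditions, and Kong,
Wu and Zettl \cite{KWZ} described them among all self-adjoint ones.

The case $d\ge2$ was settled by Hu, Liu, Wu and Zhu \cite{HLWZ}. The space of
boundary conditions is covered by charts $\cO_K$, and each $\bA\in\cO_K$
carries a Hermitian matrix $S_K(\bA)$. Let $n^+(\bA)$ be the number of its
positive eigenvalues. The main theorem of \cite{HLWZ} says that
\begin{equation}\label{jump}
\lambda_n(\bB)\to\lambda_{n-i}(\bA)\quad\text{as }\bB\to\bA\text{ with }
n^+(\bB)=n^+(\bA)+i,
\end{equation}
so that the singular boundary conditions are those with $\det B=0$. The proof
first establishes continuity on each layer $\dim\ker B=k$, by Rouch\'e's
theorem and a locally uniform lower bound for $\lambda_1$. It then takes the
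$1$-dimensional result of \cite{KWZ} and carries it to the general case by
successive deformations inside the layers.

The same authors gave a second proof in \cite{HLWZ2}, for a fixed equation
with more regular coefficients and a path of boundary conditions, and
identified $i$ with a Maslov index. That proof is the closest to ours, since
it also uses the min-max principle. It works with the usual index form, whose
domain depends on the boundary condition and whose boundary matrix blows up
when a higher layer is approached. It therefore needs upper and lower
estimates for the eigenvalues that are uniform over sets of boundary
conditions. For abstract self-adjoint extensions, Mendoza \cite{Mendoza}
characterized the singular set in terms of the Friedrichs extension, and
Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS} expressed differences of
eigenvalue counting functions through the Duistermaat index. Discrete problems
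are treated in \cite{RZ}.

We shall prove directly that, for every integer $m$,
\begin{equation}\label{key}
\lambda_{m+n^+(\bA)}(\bA)\in[-\infty,\infty)\ \text{ is continuous on all of }\cO_K,
\end{equation}
jointly with $P,Q,W$ (Theorem \ref{thm:cont}). This contains \eqref{jump},
and it gives Theorems 6.1, 7.1, 7.2 and Corollary 7.1 of \cite{HLWZ} together
(Theorem \ref{thm:main}).

The idea can be seen in \eqref{rellich}. The usual form contains the singular
term $-|y(1)|^2/\kappa$. This is the critical value, in a new variable
$\xi\in\C$, of
\[
\kappa|\xi|^2-2\operatorname{Re}\big(\bar\xi\,y(1)\big),
\]
which is regular at $\kappa=0$. So we keep $\xi$ as an unknown. In general
this yields a bounded form $F_r$, with $r$ the spectral parameter, whose
min-max values $\mu_j(r)$ are continuous in all the data. The proof then has
two steps.
\begin{enumerate}
\item The zeros of the functions $\mu_j$ are the eigenvalues
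(Lemma \ref{lem:zeros}).
\item Exactly $\sharp(K)-n^+(\bA)$ of these functions are negative near
$r=-\infty$, which tells us which $\mu_j$ vanishes at $\lambda_n$
(Lemmas \ref{lem:start} and \ref{lem:sign}).
\end{enumerate}
Both steps deal with one problem at a time. No uniform eigenvalue estimate is
needed, nor are Rouch\'e's theorem, the $1$-dimensional result, the topology of
the layers or any symplectic index.

The tools are not new. The boundary flux is used as a Lagrange multiplier in
Babu\v{s}ka's finite element method \cite{Babuska}. For the inertia of
bordered forms see Maddocks \cite{Maddocks}, and for the method of eigencurves
see Binding and Volkmer \cite{BV}. Our contribution is to combine them into a
proof of \eqref{key}. Two known facts, the covering by charts and the equality
of multiplicities, are proved again below so that nothing depends on
\cite{HLWZ}.

Section \ref{sec:space} sets up the charts, and Section \ref{sec:basic}
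introduces $F_r$. Section \ref{sec:mult} deals with multiplicities. Statement
\eqref{key} is proved in Section \ref{sec:cont}, and the main theorem is
deduced in Section \ref{sec:sing}.

\section{Space of Sturm-Liouville problems}\label{sec:space}

Let $\Omega$ be the set of triples $\bw=(P,Q,W)$ satisfying Hypothesis 1, with
the $L^\infty$ topology. Let $\cB$ be the set of matrices $(A\,|\,B)$ as in
\eqref{bc} modulo left multiplication by $GL(2d,\C)$, with the quotient
topology. Its elements are written $\bA=[A\,|\,B]$, and its layers are
\[
\Sigma_k=\{[A\,|\,B]\in\cB:\dim\ker B=k\},\qquad 0\le k\le 2d.
\]

We use the charts of Arnold \cite{Arnold}, normalized as in \cite{HLWZ}. Let
$K\subset\{1,\dots,2d\}$ have complement $L$, and let $a_i,b_i$ be the columns
of $A,B$. Define square matrices $G,H$ by their columns:
\[
(g_i,h_i)=(-a_i,b_i)\ \text{ for }i\in K,\qquad
(g_i,h_i)=(b_i,a_i)\ \text{ for }i\in L.
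\]
Let $\cO_K\subset\cB$ be the open set where $\det G\neq0$, and put
$S=S(\bA)=G^{-1}H$ there. Since $HG^*-GH^*=AB^*-BA^*$, the map $S$ is a
homeomorphism from $\cO_K$ onto the Hermitian matrices. Its inverse is
obtained by taking $G=I$ and $H=S$. Note that $\cO_\emptyset=\Sigma_0$.

\begin{lemma}\label{lem:cover}
The sets $\cO_K$ cover $\cB$.
\end{lemma}

\begin{proof}
Given $(A\,|\,B)$, choose $K$ so that $(a_i)_{i\in K}$ is a basis of the column
space of $A$. Suppose $x^*G=0$. Then $x^*A=0$, and $B^*x$ is supported in $K$.
Now $A(B^*x)=BA^*x=0$ forces $B^*x=0$. The rank condition gives $x=0$, so $G$
is invertible.
\end{proof}

We split vectors and matrices into blocks according to $K$ and $L$:
\[
\rho=\begin{pmatrix}\rho_K\\ \rho_L\end{pmatrix},\qquad
\eta=\begin{pmatrix}\eta_K\\ \eta_L\end{pmatrix},\qquad
S=\begin{pmatrix}S_K&S_{KL}\\ S_{LK}&S_L\end{pmatrix}.
\]
Empty blocks are allowed. The representative of $\bA\in\cO_K$ with $G=I$ is
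\begin{equation}\label{normal}
A=\begin{pmatrix}-I&S_{KL}\\ 0&S_L\end{pmatrix},\qquad
B=\begin{pmatrix}S_K&0\\ S_{LK}&I\end{pmatrix},
\end{equation}
so \eqref{bc} becomes
\begin{equation}\label{bcK}
S_K\eta_K+S_{KL}\rho_L-\rho_K=0,\qquad S_{LK}\eta_K+S_L\rho_L+\eta_L=0.
\end{equation}
Once $K$ is fixed, $n^0(\bA)$, $n^+(\bA)$ and $n^-(\bA)$ denote the numbers of
zero, positive and negative eigenvalues of $S_K(\bA)$. By \eqref{normal},
\begin{equation}\label{layer}
\Sigma_k\cap\cO_K=\{\bA\in\cO_K:n^0(\bA)=k\}.
\end{equation}

\section{Basic properties of eigenvalues}\label{sec:basic}

Fix $K$, and consider the Hilbert space
\[
X=H^1([a,b],\C^d)\oplus\C^K.
\]
For $r\in\R$ and $(\bw,\bA)\in\Omega\times\cO_K$, define a bounded Hermitian
form on $X$ by
\begin{equation}\label{form}
\begin{split}
F_r\big((y,\xi),(z,\zeta)\big)={}&\int_a^b\big((z')^*Py'+z^*(Q-rW)y\big)\,dt\\
&-\rho_K(z)^*\xi-\zeta^*\rho_K(y)
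+\begin{pmatrix}\zeta\\ \rho_L(z)\end{pmatrix}^{*}S
\begin{pmatrix}\xi\\ \rho_L(y)\end{pmatrix}.
\end{split}
\end{equation}
Its min-max values $\mu_1\le\mu_2\le\cdots$ are
\[
\mu_j(r)=\mu_j(r;\bw,\bA)=\inf_{\dim V=j}\ \max_{x\in V,\ \|x\|_X=1}F_r(x,x),
\]
where $V$ runs over the subspaces of $X$.

\begin{lemma}\label{lem:mu}
Each $\mu_j$ is continuous on $\R\times\Omega\times\cO_K$ and non-increasing
in $r$.
\end{lemma}

\begin{proof}
By \eqref{form}, $F_r$ is norm continuous in $(r,P,Q,W,S)$, and $F_r(x,x)$ is
non-increasing in $r$. A change of norm $\varepsilon$ in the form changes each
$\mu_j$ by at most $\varepsilon$.
\end{proof}

We recall the min-max principle \cite[Section 4.5]{Davies}. If a bounded
self-adjoint operator on $X$ has its essential spectrum in $[c,\infty)$, then
its min-max values below $c$ are exactly its eigenvalues below $c$, repeated
according to multiplicity.

\begin{lemma}\label{lem:zeros}
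The number of indices $j$ with $\mu_j(r)=0$ equals the dimension of the space
of solutions of \eqref{eq}--\eqref{bc} with $\lambda=r$.
\end{lemma}

\begin{proof}
The embedding $H^1\subset L^2$ is compact, and the boundary terms in
\eqref{form} have finite rank. Hence $F_r$ is a compact perturbation of the
coercive form $\int_a^b((z')^*Py'+z^*y)\,dt+\zeta^*\xi$. The operator
representing $F_r$ on $X$ thus has its essential spectrum in
$[\min\{\delta,1\},\infty)$, and the number of vanishing $\mu_j(r)$ is
$\dim\ker F_r$.

If $y,Py'\in H^1$, integration by parts gives
\begin{equation}\label{green}
\begin{split}
F_r\big((y,\xi),(z,\zeta)\big)={}&\int_a^b z^*(\ell y-rWy)\,dt
+\rho_K(z)^*\big[\eta_K(y)-\xi\big]\\
&+\zeta^*\big[S_K\xi+S_{KL}\rho_L(y)-\rho_K(y)\big]\\
&+\rho_L(z)^*\big[S_{LK}\xi+S_L\rho_L(y)+\eta_L(y)\big].
\end{split}
\end{equation}
Let $(y,\xi)\in\ker F_r$. Testing with $z\in C_c^\infty((a,b),\C^d)$ and
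$\zeta=0$ shows that $Py'\in H^1$ and $\ell y=rWy$. As $\rho(z)$ and $\zeta$
are arbitrary, the three square brackets in \eqref{green} vanish. This means
that $\xi=\eta_K(y)$ and that $y$ satisfies \eqref{bcK}. Conversely, by
\eqref{green}, every solution of $\ell y=rWy$ and \eqref{bcK} gives an element
$\hat y:=(y,\eta_K(y))$ of $\ker F_r$. So $y\mapsto\hat y$ is an isomorphism
from the solution space onto $\ker F_r$.
\end{proof}

\section{Equality of multiplicities of an eigenvalue}\label{sec:mult}

This section is needed only because the eigenvalues were listed by analytic
multiplicity. Its argument is a condensed form of the one in
\cite[Theorem 5.1]{HLWZ}, which follows Naimark \cite{Naimark}.

For $c\in\C^{2d}$, let $y_{\lambda,c}$ solve \eqref{eq} with initial data
$(y(a),(Py')(a))=c$. Both $y_{\lambda,c}$ and $Py_{\lambda,c}'$ are entire in
$\lambda$. Define the matrix $M(\lambda)$ by
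\[
M(\lambda)c=A\rho(y_{\lambda,c})+B\eta(y_{\lambda,c}).
\]
The \emph{analytic multiplicity} of an eigenvalue $r$ is its order as a zero
of $\det M$. Its \emph{geometric multiplicity} is the dimension of the
eigenspace, that is, $\dim\ker M(r)$.

\begin{theorem}\label{thm:mult}
The two multiplicities coincide.
\end{theorem}

\begin{proof}
Extend a basis $c_1,\dots,c_p$ of $\ker M(r)$ to a basis $c_1,\dots,c_{2d}$ of
$\C^{2d}$. Factor $\lambda-r$ out of each of the first $p$ columns of
$\det(M(\lambda)c_1,\dots,M(\lambda)c_{2d})$. It remains to show that
\[
M'(r)c_1,\dots,M'(r)c_p,\ M(r)c_{p+1},\dots,M(r)c_{2d}
\]
are linearly independent. The last $2d-p$ of these vectors are independent, so
a nontrivial relation has the form $M'(r)c+M(r)\tilde c=0$ with
$0\ne c\in\ker M(r)$. Put
\[
y=y_{r,c},\qquad z=\partial_\lambda y_{\lambda,c}|_{\lambda=r}+y_{r,\tilde c}.
\]
Then $y$ is an eigenfunction, $z$ satisfies \eqref{bc}, and $\ell z-rWz=Wy$.
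In any chart containing $\bA$, formula \eqref{green} and $\hat y\in\ker F_r$
give
\[
\int_a^b y^*Wy\,dt=F_r(\hat z,\hat y)=0,
\]
which is impossible.
\end{proof}

\section{Continuity of the eigenvalues with shifted indices}\label{sec:cont}

In the next two lemmas $(\bw,\bA)\in\Omega\times\cO_K$ is fixed, and
\[
\nu=\sharp(K)-n^+(\bA)
\]
is the number of non-positive eigenvalues of $S_K$.

\begin{lemma}\label{lem:start}
For all sufficiently negative $r$, we have $\mu_j(r)<0$ if $j\le\nu$, and
$\mu_j(r)>0$ if $j>\nu$.
\end{lemma}

\begin{proof}
No $\mu_j(r)$ vanishes for $r<\lambda_1$, by Lemma \ref{lem:zeros}. So it is
enough to prove the non-strict inequalities. Let $E$ and $E_+$ be the spectral
subspaces of $S_K$ for its non-positive and its positive eigenvalues.

On the $\nu$-dimensional space $\{0\}\oplus E$ the form equals
$\xi^*S_K\xi\le0$. Hence $\mu_j(r)\le0$ for $j\le\nu$.

Now let $x=(y,\xi)\in H^1\oplus E_+$, and write $\rho=\rho(y)$. Since $S_K$ is
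positive definite on $E_+$, completing the square in $\xi$ bounds the boundary
terms of $F_r(x,x)$ from below:
\[
\xi^*S_K\xi+2\operatorname{Re}\,\xi^*(S_{KL}\rho_L-\rho_K)+\rho_L^*S_L\rho_L
\ge-C|\rho|^2.
\]
With $\|\cdot\|$ the $L^2$ norm, the inequality
$|y(t)|^2\le\|y\|^2/(b-a)+2\|y\|\,\|y'\|$ gives
$C|\rho|^2\le\delta\|y'\|^2+C'\|y\|^2$. The constants $C,C'>0$ do not depend on
$x$ or $r$. Therefore
\[
F_r(x,x)\ge\int_a^b y^*(Q-rW-C'I)y\,dt\ge0
\]
on $H^1\oplus E_+$ once $r$ is sufficiently negative. This space has
codimension $\nu$, so it meets every subspace of dimension $j>\nu$
nontrivially. Hence $\mu_j(r)\ge0$ for $j>\nu$.
\end{proof}

\begin{lemma}\label{lem:sign}
For all $j\ge1$ and $r\in\R$,
\[
\lambda_{j-\nu}<r\iff\mu_j(r)<0,\qquad\quad
\lambda_{j-\nu}>r\iff\mu_j(r)>0.
\]
\end{lemma}

\begin{proof}
If $j\le\nu$, then $\lambda_{j-\nu}=-\infty$, and $\mu_j<0$ on all of $\R$ by
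Lemmas \ref{lem:mu} and \ref{lem:start}.

If $j>\nu$, then $\mu_j$ is continuous, non-increasing, and positive near
$-\infty$. It has at most one zero, for otherwise it would vanish on an
interval, all of whose points would be eigenvalues. Thus $\mu_j(r)<0$ if and
only if $\mu_j$ has a zero in $(-\infty,r)$. Counting these zeros by Lemma
\ref{lem:zeros} and Theorem \ref{thm:mult}, we get
\[
\sharp\{n\ge1:\mu_{\nu+n}(r)<0\}=\sharp\{n\ge1:\lambda_n<r\}.
\]
Both sets are initial segments of the positive integers, so they are equal.
This is the first equivalence. Counting the zeros in $(-\infty,r]$ shows in
the same way that $\mu_{\nu+n}(r)\le0$ if and only if $\lambda_n\le r$, which
is the second.
\end{proof}

\begin{theorem}\label{thm:cont}
For every $K\subset\{1,\dots,2d\}$ and every integer $m$, the function
\[
\Lambda_m:\Omega\times\cO_K\to[-\infty,\infty),\qquad
\Lambda_m(\bw,\bA)=\lambda_{m+n^+(\bA)}(\bw,\bA),
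\]
is continuous.
\end{theorem}

\begin{proof}
Let $j=m+\sharp(K)$. If $j\le0$, then $\Lambda_m\equiv-\infty$. If $j\ge1$,
Lemma \ref{lem:sign} gives, for every $r\in\R$,
\[
\{\Lambda_m<r\}=\{\mu_j(r;\cdot,\cdot)<0\},\qquad
\{\Lambda_m>r\}=\{\mu_j(r;\cdot,\cdot)>0\}.
\]
These sets are open by Lemma \ref{lem:mu}.
\end{proof}

\section{Singularity of the $n$-th eigenvalue}\label{sec:sing}

We can now deduce the theorem of Hu, Liu, Wu and Zhu. For non-negative
integers $n^0,n^+,n^-$ with sum $\sharp(K)$, put
\[
J_K^{(n^0,n^+,n^-)}=\{\bB\in\cO_K:n^0(\bB)=n^0,\ n^+(\bB)=n^+,\ n^-(\bB)=n^-\}.
\]

\begin{theorem}\label{thm:main}
Let $\bw\in\Omega$ and $K\subset\{1,\dots,2d\}$.
\begin{itemize}
\item[\rm(i)] For $n\ge1$ and $0\le k\le2d$, the restriction of $\lambda_n$ to
$\Omega\times\Sigma_k$ is continuous. In particular, $\lambda_n$ is continuous
on $\Omega\times\cO_\emptyset$.

\item[\rm(ii)] Let $\bA\in J_K^{(n_0^0,n_0^+,n_0^-)}$ and
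$J=J_K^{(n^0,n^+,n^-)}$, where $n^0<n_0^0$, $n^+\ge n_0^+$ and $n^-\ge n_0^-$.
Then $\bA$ is an accumulation point of $J$, and as $(\bs,\bB)\to(\bw,\bA)$
within $\Omega\times J$,
\begin{align*}
\lambda_n(\bs,\bB)&\to-\infty, && 1\le n\le n^+-n_0^+,\\
\lambda_n(\bs,\bB)&\to\lambda_{n-(n^+-n_0^+)}(\bw,\bA), && n>n^+-n_0^+.
\end{align*}

\item[\rm(iii)] The singular set, consisting of the points of $\cB$ at which
some $\lambda_n(\bw,\cdot)$ is discontinuous, is
$\{[A\,|\,B]:\dim\ker B>0\}$. The function $\lambda_1(\bw,\cdot)$ is
discontinuous at each of its points.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:cont}, if $(\bs,\bB)\to(\bw,\bA)$ in $\Omega\times\cO_K$
with $n^+(\bB)=n^+(\bA)+i$ for a fixed $i$, then
\begin{equation}\label{limit}
\lambda_n(\bs,\bB)=\Lambda_{n-i-n^+(\bA)}(\bs,\bB)\ \longrightarrow\
\Lambda_{n-i-n^+(\bA)}(\bw,\bA)=\lambda_{n-i}(\bw,\bA).
\end{equation}

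(i) Let $\bA\in\Sigma_k$, and choose a chart containing it by Lemma
\ref{lem:cover}. The nonzero eigenvalues of $S_K$ keep their signs under small
perturbations, so $n^\pm(\bB)\ge n^\pm(\bA)$ for $\bB$ near $\bA$. If also
$\bB\in\Sigma_k$, both inequalities are equalities by \eqref{layer}. Now apply
\eqref{limit} with $i=0$.

(ii) The limits are \eqref{limit} with $i=n^+-n_0^+$. To approach $\bA$ from
$J$, let $\Pi_\pm$ be the orthogonal projections onto two mutually orthogonal
subspaces of $\ker S_K(\bA)$ of dimensions $n^\pm-n_0^\pm$. Adding
$t(\Pi_+-\Pi_-)$ to the block $S_K(\bA)$ gives a point of $J$ for every $t>0$.

(iii) By (i), every $\lambda_n$ is continuous on the open set $\Sigma_0$. Let
$\bA\in\Sigma_k$ with $k>0$, and choose a chart containing it. By (ii) with
$(n^0,n^+,n^-)=(0,n_0^++k,n_0^-)$, the function $\lambda_1(\bw,\cdot)$ is
unbounded below in every neighborhood of $\bA$.
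\end{proof}

\begin{remark}
Let $\bA\in\Sigma_k\cap\cO_K$, and let $U\subset\cO_K$ be a neighborhood of
$\bA$ on which $n^\pm(\bB)\ge n^\pm(\bA)$. Then $U$ is the disjoint union of
the sets
\[
U^i=\{\bB\in U:n^+(\bB)=n^+(\bA)+i\},\qquad 0\le i\le k.
\]
Each $U^i$ has $\bA$ in its closure, and \eqref{limit} holds along it. This is
\cite[Corollary 7.1]{HLWZ}. It also shows that an individual $\lambda_n$ is
continuous at $(\bw,\bA)$ exactly when
$\lambda_{n-k}(\bw,\bA)=\lambda_n(\bw,\bA)$.
\end{remark}

\begin{remark}
Real boundary conditions are those with $S$ real. Theorem \ref{thm:main} holds
for them as well, because \eqref{limit} may be restricted to any subset and the
projections $\Pi_\pm$ may then be chosen real.
\end{remark}

\end{document}
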